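# Bounds on the critical temperature of a Fermi gas between two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how confinement along one direction changes the mean-field critical temperature $T_c$ of a Fermi gas with zero-range attraction, allowing any spatial form of the order parameter. At fixed chemical potential and dimer binding energy $\varepsilon_B$, we prove that every confining potential raises $T_c$ above its two-dimensional value. For harmonic confinement, we also prove that $T_c$ stays below its three-dimensional value, at every coupling and trap frequency. At fixed Fermi energy $\varepsilon_F$, both bounds survive for $\varepsilon_B\le0.05\,\varepsilon_F$, whereas for $\varepsilon_B\ge2.55\,\varepsilon_F$ an intermediate geometry beats both limits.

## I. Introduction

Layered materials, thin films and tightly trapped atomic gases all pair in geometries between two and three dimensions. In atomic gases, the frequency $\omega$ of the axial trap and the binding energy $\varepsilon_B$ can be varied independently [1]. One can therefore ask which geometry is best for pairing at a given $\varepsilon_B$.

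Fischer and Parish [2] derived a quasi-2D Thouless criterion for pairs in the lowest center-of-mass level of a harmonic trap. For $\varepsilon_B\ll\varepsilon_F\ll\omega$, they found that $T_c$ exceeds the 2D result [3] by the factor $1+(\varepsilon_F/\omega)\ln[(7+4\sqrt3)/8]$. They followed this enhancement numerically at $\varepsilon_B/\varepsilon_F=0.01$ and $0.05$, and asked whether $T_c$ peaks between 2D and 3D.

Other work has treated induced interactions for tight confinement [4] and the Ginzburg–Landau shift in a shallow trap [5]. Fluctuations in the dimensional crossover have been included approximately for a periodic box [6,7]. The answer is not obvious even in mean-field theory, since shape resonances [8] and boundaries [9] can lift $T_c$ above its bulk value. We know of no comparison with the two limits that holds at arbitrary coupling and confinement.

In this work, we prove such a comparison within mean-field theory, without restricting the order parameter. At fixed $\varepsilon_B$ and chemical potential,

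$$T_{\rm 2D}<T_c<T_{\rm 3D}\tag{1}$$

for every $\omega$ and every coupling at which pairing occurs. Both bounds are sharp, and the lower one holds for any shape of confinement. At fixed $\varepsilon_B$ and $\varepsilon_F$, we prove Eq. (1) for all $\omega$ when $\varepsilon_B\le0.05\,\varepsilon_F$, which includes both cases computed in Ref. [2]. We also show that it fails for $\varepsilon_B\ge2.55\,\varepsilon_F$, where $T_c$ overshoots both limits at finite $\omega$.

## II. Model and mean-field theory

We take equal numbers of $\uparrow$ and $\downarrow$ fermions of mass $m$, free in the plane and bound along $z$. The axial levels are discrete, with real wave functions $\phi_n$ and energies $E_n$ measured from $E_0=0$. We write $\xi_{\mathbf kn}=\epsilon_{\mathbf k}+E_n-\mu$, with $\epsilon_{\mathbf k}=k^2/2m$, and set $\hbar$, $k_B$ and the area to one. The contact interaction has bare 3D strength $g$, which tends to zero as the cutoff is removed, so there is no Hartree term.

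To second order, a pair field $\Delta(z)e^{i\mathbf q\cdot\mathbf r}$ lowers the grand potential by

$$\mathcal M=\frac1g\int|\Delta|^2dz+\sum_{\mathbf k,n_1,n_2}|\Delta_{n_1n_2}|^2K(\xi_{\mathbf q/2+\mathbf k,n_1},\xi_{\mathbf q/2-\mathbf k,n_2}),\tag{2}$$

where $\Delta_{n_1n_2}=\int\Delta\,\phi_{n_1}\phi_{n_2}dz$ and

$$K(\xi_1,\xi_2)=\frac{\tanh(\xi_1/2T)+\tanh(\xi_2/2T)}{2(\xi_1+\xi_2)}.$$

We define $T_c$ as the supremum of the temperatures at which $\mathcal M>0$ for some $\Delta$ and $\mathbf q$. Our upper bounds will also exclude a first-order transition at a higher temperature.

Let the two-body ground state lie $\varepsilon_B\equiv2b$ below threshold. Replacing $K$ in Eq. (2) by $(2\epsilon_{\mathbf k}+E_{n_1}+E_{n_2}+\varepsilon_B)^{-1}$ gives the inverse two-body $T$ matrix at that energy, which we call $\mathcal M_B$. It vanishes when $\Delta$ is the contact amplitude $\Delta_B(z)$ of the dimer. The difference $\mathcal M-\mathcal M_B$ needs no cutoff. To evaluate it, we define

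$$\kappa(s,h)=2K(s-h,s+h)=\frac{\sinh(s/T)}{s\,[\cosh(s/T)+\cosh(h/T)]},$$

$$\ln F(s,h)=\lim_{\Lambda\to\infty}\Big[\ln\Lambda-\int_s^\Lambda\kappa(x,h)\,dx\Big],\tag{3}$$

and we drop the second argument when $h=0$. At $\mathbf q=0$, the momentum integral gives

$$\mathcal M=\mathcal M_B+\frac m{4\pi}\sum_{n_1,n_2}|\Delta_{n_1n_2}|^2\ln\frac{b+\bar E}{F(\bar E-\mu,h)},\tag{4}$$

with $\bar E=(E_{n_1}+E_{n_2})/2$ and $h=|E_{n_1}-E_{n_2}|/2$.

### Harmonic confinement

For $E_n=n\omega$, the center-of-mass and relative motions separate. Let $\Delta_N$ be the components of $\Delta$ in the center-of-mass oscillator basis. Only the even relative levels $2\nu$ feel the interaction, with weights $c_\nu=4^{-\nu}\binom{2\nu}\nu$. With $l_z=(m\omega)^{-1/2}$ and $C=m/(4\pi\sqrt{2\pi}\,l_z)$, we have

$$\sum_{n_1+n_2=j}|\Delta_{n_1n_2}|^2=\frac1{\sqrt{2\pi}\,l_z}\sum_{N+2\nu=j}c_\nu|\Delta_N|^2,\tag{5}$$

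$$\mathcal M_B=-C\sum_{N,\nu}c_\nu|\Delta_N|^2\ln\frac{b+\nu\omega+N\omega/2}{b+\nu\omega}.\tag{6}$$

The dimer has $N=0$, and for this normalized field $\mathcal M=C\mathcal L$, where

$$\mathcal L=\sum_\nu c_\nu\sum_{n=0}^{2\nu}4^{-\nu}\binom{2\nu}{n}\ln\frac{b+\nu\omega}{F(\nu\omega-\mu,|n-\nu|\omega)}.\tag{7}$$

The criterion of Ref. [2] is $\mathcal L=0$. Its highest solution $T_-$ is thus a variational lower bound on $T_c$. We will use the standard relations

$$\sum_{\nu\ge1}\frac{c_\nu}\nu=2\ln2,\qquad\frac1{2\sqrt\nu}\le c_\nu\le\frac1{\sqrt{\pi(\nu+1/4)}}\quad(\nu\ge1).$$

## III. Critical temperature

We begin with the two limits. Setting

$$v(x)=\ln\frac{b+x}{F(x-\mu)},$$

the temperatures $T_{\rm 2D}$ and $T_{\rm 3D}$ solve, respectively,

$$v(0)=0,\qquad\mathcal U_0\equiv\int_0^\infty\frac{v(x)}{\sqrt x}\,dx=0.\tag{8}$$

An integration by parts turns the second equation into the usual 3D Thouless criterion with $\varepsilon_B=1/ma_s^2$. As $T$ increases, $F(s)$ rises from $\max(s,0)$ to infinity. Both equations therefore have a unique solution when $\mu>-b$, which we assume in this section. For $\mu\le-b$, neither limit pairs.

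From here on we use units $T=1$, and define

$$f(x)=\frac1{e^x+1},\qquad\ell(x)=\ln(1+e^x),\qquad W(x)=\frac x{1-e^{-x}}.$$

### Pairs in unequal levels

The lower bound rests on the inequality

$$F(L+h,h)\le F(L)+h\qquad\text{for all real }L\text{ and all }h\ge0.\tag{9}$$

We first collect four properties of $F$.

(a) The function $F(s,h)$ increases with $s$ and $h$, and $F(s,h)F(-s,h)=F(0,h)^2$ because $\kappa$ is even in $s$. Let $X$ be a random variable with ${\rm Prob}(X>x)=f(x)$. For $x\ge0$,

$$1-x\kappa(x,h)=f(x-h)+f(x+h)={\rm Prob}(|X+h|>x).$$

Hence $\ln F(s,h)=\langle\ln\max(|X+h|,s)\rangle$ for $s\ge0$. Jensen's inequality then gives

$$s\le F(s,h)\le s+\ell(h-s)+\ell(-h-s)\qquad(s\ge0).\tag{10}$$

(b) Let $G=F(0)=\pi/2e^\gamma=0.8819\ldots$, where $\gamma$ is Euler's constant. Then

$$R^2\le G^2+h^2,\qquad R\equiv F(0,h).\tag{11}$$

For $h\ge3$, Eq. (10) gives $R\le h+2e^{-h}$, so $R^2-h^2<0.61<G^2$. For $x=h^2\le9$, we use the Matsubara sum familiar from Zeeman pair breaking:

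$$\ln\frac{R^2}{G^2}=\sum_{n\ge0}\frac{4x}{(2n+1)[(2n+1)^2\pi^2+x]}\le\frac{4x}{\pi^2+x}+0.021x.$$

On the other hand, $\ln z\ge2(z-1)/(z+1)$ for $z\ge1$ implies

$$\ln\Big(1+\frac x{G^2}\Big)\ge\frac{4x}{(G+\sqrt{G^2+x})^2}\ge\frac{4x}{7.08+x}\ge\frac{4x}{\pi^2+x}+0.036x.$$

This proves Eq. (11).

(c) We have $F(x)\le W(x)$ for $x\ge-1.4$. For $x>0$, this holds because $F/W\to1$ at infinity and

$$\frac d{dx}\ln\frac FW=\frac{x-2\tanh(x/2)}{x(e^x-1)}>0.$$

For $0\le y\le1.4$, we use $\kappa(x)\ge1/2-x^2/24$ to obtain

$$\ln F(-y)\le\ln G-\frac y2+\frac{y^3}{72},\qquad\ln W(-y)\ge-\frac y2-\frac{y^2}{24}.$$

The claim follows from $y^3/72+y^2/24<0.12<-\ln G$.

Since $F'=F\kappa$ and $W\kappa=1-f$, we also obtain $F'(x)<1$ for all $x$. For $x\le0$ we have the stronger bound $F'(x)\le G/2<1/2$.

(d) With $S=\xi_1+\xi_2$, one has

$$K^{-1}=(1+e^{-\xi_1})\big[S+(1+e^{\xi_1})W(-S)\big].$$

As $W(-S)$ decreases with $S$, it follows that

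$$\frac1{\kappa(L+h,h)}\le\frac1{\kappa(L)}+\frac h{1-f(L)}.\tag{12}$$

To prove Eq. (9), let $J(L)=\ln[F(L)+h]-\ln F(L+h,h)$. Then $J(\infty)=0$ and

$$J'(L)=\Big[\frac1{\kappa(L)}+\frac h{F(L)\kappa(L)}\Big]^{-1}-\kappa(L+h,h).$$

By Eq. (12), $J'\le0$ wherever $F\le W$. Property (c) therefore gives $J\ge0$ for $L\ge-1.4$.

If $J$ were negative anywhere, there would be a point $L<-1.4$ with $J(L)<0$ and $J'(L)>0$. At that point $F(L)>W(L)$. We rule this out in two cases.

Suppose first that $L+h\ge0$. Equation (10) gives

$$F(L+h,h)\le h+\ell(L)+\ell(-L-2h)\le h+2\ell(L).$$

With $z=e^L$, we have $\ell(L)\le z/\sqrt{1+z}$, so $2\ell(L)\le W(L)$ provided $2(1-z)/\sqrt{1+z}\le-L$. This condition holds at $L=-1.4$, where its left side is below $1.35$. It persists as $L$ decreases, since the left side grows at a rate of at most $3z<1$. Thus $F(L+h,h)<h+F(L)$, a contradiction.

Suppose instead that $L+h=-\sigma<0$, and put $H=F(\sigma,h)$. Then $H\ge R$ and $H\ge F(\sigma)$. Using (a) and $F'<1$,

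$$F(L+h,h)=\frac{R^2}H,\qquad F(L)=\frac{G^2}{F(\sigma+h)}\ge\frac{G^2}{H+h}.$$

So $J(L)\ge0$ if $R^2\le hH+G^2H/(H+h)$. The right side increases with $H$, and at $H=R$ the inequality is Eq. (11). This is again a contradiction, and Eq. (9) is proved.

### Lower bound

Consider any confinement, and let $y=\min(E_{n_1},E_{n_2})$, so that $\bar E=y+h$. Equation (9) and $F'<1$ give

$$F(\bar E-\mu,h)\le F(y-\mu)+h\le F(-\mu)+\bar E,\tag{13}$$

where the last inequality is strict for $y>0$. For $T\le T_{\rm 2D}$ we have $F(-\mu)\le b$, so *every* logarithm in Eq. (4) is non-negative.

We choose $\Delta=\Delta_B$, for which $\mathcal M_B=0$. Some element $\Delta_{n_1n_2}$ with $n_1,n_2\ge1$ is nonzero, since multiplication by $\Delta_B(z)$ would otherwise be an operator of finite rank. Hence $\mathcal M>0$ for all $T\le T_{\rm 2D}$.

By Eq. (10), the logarithms are $O(1/\bar E)$ at large $\bar E$. The sum $\sum|\Delta_{n_1n_2}|^2/(b+\bar E)$ is finite, being proportional to the norm of the dimer. Thus $\mathcal M$ is continuous in $T$, and $T_c>T_{\rm 2D}$ for any confinement and any coupling.

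### Upper bound

We now return to harmonic confinement. Since $\kappa(s,h)\le\kappa(s)$, we may replace $K(\xi_1,\xi_2)$ in Eq. (2) by $K(s,s)$, with $s=(\xi_1+\xi_2)/2$. By Eq. (5), the resulting form is diagonal in $N$. Adding Eq. (6), we obtain

$$\mathcal M\le C\sum_{N,\nu}c_\nu|\Delta_N|^2\ln\frac{b+\nu\omega}{F(\nu\omega+N\omega/2+q^2/8m-\mu)}\le C\,\mathcal U\int|\Delta|^2dz,\tag{14}$$

where

$$\mathcal U=\sum_\nu c_\nu\,v(\nu\omega).$$

The function $\mathcal U$ decreases with temperature, and we call its zero $T_+$. Then $T_c\le T_+$.

This bound also controls finite pair fields. We use the entropy inequality of Frank *et al.* [10], in the form given by Roos [11]. It states that the mean-field grand potential of any state with pair wave function $\alpha$ exceeds that of the normal state by at least

$$\langle\alpha|\,\xi_1\coth(\xi_1/2T)+\xi_2\coth(\xi_2/2T)+\hat g\,|\alpha\rangle,$$

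where $\hat g$ is the interaction. By convexity, the first two terms are at least $1/K(s,s)$. By the Birman–Schwinger principle, $1/K(s,s)+\hat g$ is non-negative when the form bounded in Eq. (14) is negative. The normal state is therefore the global minimum above $T_+$.

It remains to compare $\mathcal U$ with $\mathcal U_0$. Since $v(y)=\int_y^\infty(x-y)v''(x)\,dx$, we have

$$\sqrt{\pi\omega}\,\mathcal U=\int_0^\infty S_\omega v''dx,\qquad\mathcal U_0=\int_0^\infty S_0v''dx,\tag{15}$$

where $S_0=\frac43x^{3/2}$ and $S_\omega=\sqrt{\pi\omega}\sum_\nu c_\nu(x-\nu\omega)_+$.

By induction, $C_n\equiv\sum_{\nu\le n}c_\nu=(2n+1)c_n$ and $\sum_{\nu\le n}\nu c_\nu=nC_n/3$. Thus, for $n\omega\le x\le(n+1)\omega$,

$$S_\omega=\sqrt{\pi\omega}\,C_n\Big(x-\frac{n\omega}3\Big),\qquad\frac d{dx}\frac{S_\omega}{S_0}\propto n\omega-x\le0.\tag{16}$$

The ratio $S_\omega/S_0$ therefore decreases strictly, and it tends to one. This is an analog of the monotonicity known for Riesz means of eigenvalues [12].

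Next we show that $v''$ changes sign at most once. With $\xi=x-\mu$,

$$v''=-\frac1{(x+b)^2}-\kappa'(\xi),$$

which is negative for $\xi\le0$. For $\xi>0$, we write $-\kappa'=P/\xi^2$, where $P=(\sinh\xi-\xi)/(1+\cosh\xi)$ lies between 0 and 1. Then $v''>0$ exactly when

$$r(\xi)\equiv\xi(P^{-1/2}-1)<b+\mu.$$

The function $r$ runs from infinity to zero, and $r'<0$ if $\xi P'>2P(1-\sqrt P)$. It suffices that $\xi P'\ge2P(1-P)$, which reads

$$\xi^2\sinh\xi\ge2(\sinh\xi-\xi)(1+\xi+e^{-\xi}).$$

For $\xi\ge2.8$, this holds because $\xi^2\ge2(1+\xi+e^{-\xi})$. For $\xi\le2.8$, it follows from $2(1+\xi+e^{-\xi})\le4+\xi^2$ and $\sinh\xi\le\xi+\xi^3/4$.

Hence $v''$ is negative below some $x_*$ and positive above it. If $\mathcal U_0\le0$, then $x_*>0$, and Eqs. (15) and (16) give

$$\sqrt{\pi\omega}\,\mathcal U<\frac{S_\omega(x_*)}{S_0(x_*)}\,\mathcal U_0\le0.$$

We conclude that, for all $\omega$, $\varepsilon_B$ and $\mu>-\varepsilon_B/2$,

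$$\boxed{\,T_{\rm 2D}<T_-\le T_c\le T_+<T_{\rm 3D}\,}\tag{17}$$

This is our central result. The outer bounds are sharp: $\mathcal U\to v(0)$ as $\omega\to\infty$, while $\mathcal L=0$ becomes the 3D criterion as $\omega\to0$ [2]. The inner bounds limit the error made by keeping only $N=0$.

Equation (17) also holds at fixed density of the lowest subband, $(m/2\pi)\ell(\mu)$, because this fixes $\mu(T)$ independently of $\omega$.

## IV. Fixed density

Following Ref. [2], we now fix the total density through

$$\sum_n\ell(\mu-n\omega)=\mathcal N(\varepsilon_F),\qquad\mathcal N(x)\equiv\sum_n(x-n\omega)_+.\tag{18}$$

In the 2D and 3D limits, $\mu$ tends to $\mu_2$ and $\mu_3$, where

$$\ell(\mu_2)=\varepsilon_F,\qquad A(\mu_3)=\frac{\varepsilon_F^2}2,\qquad A(\mu)\equiv\int_0^\infty\ell(\mu-x)\,dx.$$

The temperatures $T_{\rm 2D}$ and $T_{\rm 3D}$ now solve Eq. (8) with these chemical potentials.

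We have $\mu\le\mu_2$, since $\ell(\mu_2-x)\ge(\varepsilon_F-x)_+$ for $x\ge0$. Also, $\mu$ decreases with $T$, so $\mathcal U$ still decreases with $T$.

We will need the size of $M=S_\omega-S_0$. The bound on $c_n$ gives $\pi C_n^2\le4(n+4/5)$. Each segment in Eq. (16) then lies below a tangent of the convex function $S_0(x+\theta\omega)$, with $\theta=4/15$. Hence

$$0\le M(x)\le2\theta\omega\sqrt{x+\theta\omega}.\tag{19}$$

### Strong binding

Set $T=T_{\rm 2D}=1$, so that $b=F(-\mu_2)$, and write $F(-\mu)=(1+\eta)b$. For large $\omega$, Eq. (18) gives $\eta=O(e^{-\omega})$.

By Eq. (13), the logarithms in $\mathcal L$ that involve the level $n=0$ are at least $-\eta$. Their total weight is $4/\sqrt3-1$. All other terms are positive for large $\omega$, because $F(\omega-\mu)-\omega\to-\mu_2<b$. The term with both atoms in level 1 behaves as $(b+\mu_2)/4\omega$ and dominates the loss. Thus $T_c>T_{\rm 2D}$ for large finite $\omega$, at any coupling.

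Equations (14), (15) and (19) also give

$$\limsup_{\omega\to\infty}T_c\le T_{\rm 2D},\qquad\limsup_{\omega\to0}T_c\le T_{\rm 3D}.$$

Now let $\varepsilon_B/\varepsilon_F\ge2.55>2G/\ln2$. Then $\mu_2\le0$, $\varepsilon_F\le\ln2$ and $b\le G-\mu_2$. Concavity of $\ln(1+z)$ gives $\ell(y-x)\ge e^{-x}\ell(y)$ for $x\ge0$, so

$$A(-b)\ge\ell(-b)\ge e^{-G}\varepsilon_F>\varepsilon_F^2/2.$$

Hence $\mu_3<-b$, which makes $\mathcal U_0$ negative, and so $T_{\rm 3D}<T_{\rm 2D}$. In this regime, $T_c$ rises above both limits at finite $\omega$ and then falls below $T_{\rm 2D}$ as $\omega\to0$.

### Weak binding: lower bound

Let $\varepsilon_B\le0.05\,\varepsilon_F$, still with $T=T_{\rm 2D}=1$. Then $b=G^2/F(\mu_2)$, and property (c) gives $\varepsilon_F>\mu_2>5.5$ and $b<0.1415$.

To bound $\mu$, put $x=\varepsilon_F-1.1$. We have

$$\sum_n\ell(x-n\omega)-\mathcal N(x)=\sum_n\ell(-|x-n\omega|)\le\ln2+\frac{\pi^2}{6\omega}.$$

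This is less than $1.1\max(1,x/\omega)\le\mathcal N(\varepsilon_F)-\mathcal N(x)$. Hence $\mu>x>\bar\mu\equiv0.8\,\varepsilon_F>31b$. Since $\kappa(\xi)\le1/\xi$ for $\xi>0$, we obtain $1+\eta\le\mu_2/\mu\le5/4$.

Using Eq. (13), $\ln z\ge1-1/z$ and the bounds on $F'$, each logarithm in Eq. (7) is at least

$$\frac{b+y-F(y-\mu)}{b+\nu\omega}\ge\frac{\frac12\min(y,\bar\mu)-\eta b}{b+\nu\omega}.$$

The binomial average of $y$ is $\nu\omega(1-c_\nu)\ge\nu\omega/2$. Also, $\min(y,\bar\mu)\ge(y/\nu\omega)\min(\nu\omega,\bar\mu)$. Therefore

$$4\mathcal L\ge-4\eta+\sum_{\nu\ge1}c_\nu u(\nu\omega),\qquad u(x)=\frac{\min(x,\bar\mu)-b}{x+b}.\tag{20}$$

For $\omega\ge b$, we have $u(\nu\omega)\ge u(\omega)/\nu$, so the sum is at least $2\ln2\;u(\omega)$. There are three cases.

(i) For $7b\le\omega\le\varepsilon_F$, we have $u(\omega)\ge3/4$. The sum then exceeds $1\ge4\eta$.

(ii) For $\omega>\varepsilon_F$, we have $u(\omega)\ge\frac34e^{\varepsilon_F-\omega}$. Equation (18) gives $\mu_2-\mu\le1.02\,e^{\varepsilon_F-\omega}$, and hence $4\eta<e^{\varepsilon_F-\omega}$. The sum again exceeds $4\eta$.

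(iii) For $\omega<7b$, put $z=\bar\mu/\omega>31/7$. The negative terms have $\nu\omega<b$ and total at least $-2\sqrt{b/\pi\omega}>-0.21\sqrt z$. The terms with $\nu\ge z$ total at least $\frac{15}{16}z/\sqrt{z+1}>0.84\sqrt z$. The sum exceeds $0.63\sqrt z>1$.

Thus $\mathcal L>0$ in every case, and $T_c\ge T_->T_{\rm 2D}$ for all $\omega$.

### Weak binding: upper bound

Now set $T=T_{\rm 3D}=1$. The 3D criterion reads $2\pi\sqrt b=Y(\mu_3)$, where

$$Y(\mu)=\int_0^\infty\frac{dx}{\sqrt x}\ln\frac{F(x-\mu)}x,\qquad Y(0)=4\int_0^\infty\frac{f(x)}{\sqrt x}\,dx>4.288.$$

Since $\kappa(\xi)\le\min(1/2,1/|\xi|)$, we have, for $\mu>0$,

$$0<-Y'(\mu)\le Z(\mu)\equiv\sqrt{\mu+2}+\frac2{\sqrt\mu}\,{\rm arsinh}\sqrt{\mu/2}.$$

The function $Z$ is increasing, with $Z(0.9)<3.03$ and $Z(3.27)<3.48$.

At unitarity, where $Y=0$, the 3D criterion gives $T/\varepsilon_F=0.44$ [2]. Because $b>0$, it follows that $\varepsilon_F<2.3$. Hence $b<0.0575$ and $\mu\le\mu_2<2.2$. Moreover, $Y(0.9)>1.56>2\pi\sqrt b$, so $\mu_3>0.9$.

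For $\omega\ge4$, we use $F(-2.2)\ge G^2/W(2.2)>0.31$ and $F(\xi)\ge\xi$. Since $\ln[(x+0.0575)/(x-2.2)]$ is convex in $1/x$,

$$\mathcal U\le\ln\frac{0.0575}{0.31}+2\ln2\,\ln\frac{4.0575}{1.8}<0.$$

For $\omega\le4$, let $d=\mu-\mu_3$. If $d\le0$, Sec. III already gives $\mathcal U<0$, so we take $d>0$. Convexity of $\ell$ and the bound $\mathcal N(\varepsilon_F)\le(\varepsilon_F+\omega/2)^2/2\omega$ turn Eq. (18) into

$$A(\mu)+\frac\omega2\ell(\mu)\le\frac12\Big(\varepsilon_F+\frac\omega2\Big)^2.$$

We bound $A$ and $\ell$ from below by their tangents at $\mu_3$, which gives

$$d\Big[\ell(\mu_3)+\frac\omega2\ell'(\mu_3)\Big]\le\frac\omega2\big[\varepsilon_F-\ell(\mu_3)\big]+\frac{\omega^2}8.$$

The ratio $A/\ell^2$ decreases, since convexity gives $2A\ell'\ge\ell^2$. From the values at $0.9$, we obtain $\varepsilon_F<1.48\,\ell(\mu_3)$, $\ell(\mu_3)>1.24$ and $\ell'(\mu_3)>0.71$. It follows that $d\le0.3\,\omega$.

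Equation (15) can be written as

$$\sqrt{\pi\omega}\,\mathcal U=Y(\mu_3)-Y(\mu)-\int_0^\infty M(x)\kappa'(x-\mu)\,dx-D,\qquad D=\int_0^\infty\frac{M(x)\,dx}{(x+b)^2}.$$

The first two terms total at most $dZ(\mu)$. In the third, the region $x<\mu$ contributes negatively and may be dropped. Equation (19) and an integration by parts bound the rest by $\theta\omega Z(\mu+\theta\omega)$. Thus

$$\sqrt{\pi\omega}\,\mathcal U\le(0.3+\theta)\,Z(3.27)\,\omega-D<1.98\,\omega-D.\tag{21}$$

We finish by showing that $D>2\omega$. Since $D$ decreases with $b$, we may set $b=0.0575$. The generating function $\sum_\nu c_\nu z^\nu=(1-z)^{-1/2}$ gives

$$D=\sqrt\pi\int_0^\infty dt\;t^{-3/2}e^{-bt}\Big[\sqrt{W(\omega t)}-1\Big].$$

For $x\ge0$, we have $\sqrt{W(x)}-1\ge\sqrt{1+x/2}-1\ge1-e^{-x/4}$. Hence $D\ge2\pi(\sqrt{b+\omega/4}-\sqrt b)$, which exceeds $2\omega$ for $\omega\le0.9$.

For larger $\omega$, we write $2\pi\sqrt b-D=\sqrt{\pi\omega}\,\mathcal W(b/\omega)$. Here $\mathcal W$ is the quasi-2D two-body function, and $\mathcal W(z)-\ln z\to\ln(2\pi/\mathcal B)$ as $z\to0$, with $\mathcal B\approx0.905$ [1,13]. Its derivative obeys

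$$\mathcal W'(z)=\sum_\nu\frac{c_\nu}{z+\nu}\le\frac1z+2\ln2.$$

For $\omega\ge0.9$, integrating this gives

$$D\ge1.5+\sqrt{\pi\omega}\,\ln(2.27\,\omega).$$

The right side is concave and exceeds $2\omega$ at both $\omega=0.9$ and $\omega=4$.

Equation (21) now gives $\mathcal U<0$. Together with the lower bound, this proves Eq. (17) at fixed $\varepsilon_F$ for all $\omega$, whenever $\varepsilon_B\le0.05\,\varepsilon_F$.

## V. Conclusion

We have shown that the enhancement of $T_c$ found in Ref. [2] requires neither weak coupling, nor tight confinement, nor a harmonic trap. At fixed chemical potential and binding energy, every pair of axial levels helps pairing at $T_{\rm 2D}$, so the strictly 2D gas has the lowest $T_c$ of any confinement. In a harmonic trap, the enhancement never carries $T_c$ past its 3D value.

At fixed total density, the answer depends on the coupling. No intermediate geometry beats the 3D limit for $\varepsilon_B\le0.05\,\varepsilon_F$, while one beats both limits for $\varepsilon_B\ge2.55\,\varepsilon_F$. These constants are not optimal, and we have not located the boundary between the two behaviors.

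All of these statements concern mean-field theory. For strong binding, its $T_c$ marks the formation of pairs and lies well above the superfluid transition. Whether Eq. (1) holds for the Berezinskii–Kosterlitz–Thouless temperature, which involves pair fluctuations, remains open.
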